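# Exact and Second-order Correct Inference on Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order methods reduce the coverage error of a confidence region but do not remove it. We show that for bounded scores it can be removed. For M-estimation on a Riemannian manifold, we construct a randomized region whose coverage is exactly $1-\alpha$ for every sample size and every distribution. At regular distributions it lies within $O_P(1/n)$ of the Wald region, and generically within $o_P(1/n)$. This follows from a theorem on arbitrary polynomial hypotheses about a bounded mean: the skewness-corrected studentized statistic can be made exactly Gaussian by a perturbation of size $n^{-1/2}/\rho(P)+o_P(n^{-1/2})$. For a mean, $\rho(P)$ is the distance from the origin to the nearest other critical point of the standardized characteristic function. We prove a matching converse, and show that the exact test has power within $O(1/n)$ of the Neyman–Pearson bound. No Cramér condition is used.

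## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d., and let $\theta_0$ minimize $\mathbb E L(\theta,X)$ over a $p$-dimensional Riemannian manifold $\mathcal M$. Huang and Zhang [11] bootstrap the studentized M-estimator. Their regions have coverage error $O(n^{-1+\xi})$, for any $\xi>0$, at each fixed law satisfying moment and Cramér conditions. They suggest that higher accuracy may require a curvature correction.

This paper asks how far the coverage error can be reduced without changing the region to second order. When the score is bounded, we obtain a region $C_n$ with
$$\mathbb P(\theta_0\in C_n)=1-\alpha\qquad\text{for every $n$ and every law of $X$}.\tag{1.1}$$
At a regular law the Wald region has diameter of order $n^{-1/2}$, and $C_n$ differs from it by $O_P(1/n)$ or less.

**Challenges of exactness.** A region that ignores the data satisfies (1.1), so the difficulty is to have (1.1) together with second-order accuracy. Equation (1.1) imposes one constraint for each law, including lattice and nearly degenerate laws at which Edgeworth expansions fail. An expansion of the coverage probability cannot meet all these constraints, because its remainder depends on the unknown law.

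### 1.1 Studentization and Unbiased Estimators of Zero

We expand the procedure itself instead of its coverage probability. The expansion holds uniformly over all samples, modulo statistics that have mean zero under every null law. Its remainder is a known function of the data, so it can be subtracted.

### 1.2 Our Contributions

First, for every polynomial hypothesis on a bounded mean, we construct an exactly Gaussian pivot with a prescribed second-order expansion (Theorem 3.1). The finite-sample guarantees in [2, 14, 15, 16, 19] are inequalities for a scalar mean, and the efficiency results there are of first order.

Second, we determine what exactness costs. The amount of noise in Theorem 3.1 cannot be reduced (Theorem 3.2), and the hypothesis has to be algebraic (Proposition 3.3). The loss of power is $O(1/n)$ (Theorem 3.4).

Third, we apply the pivot to M-estimators, barycenters and algebraic functionals (Section 4).

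### 1.3 Notation

We write $h=n^{-1/2}$, $Pv=\int v\,dP$, and $P_n$ for the empirical law. The vector $G$ is standard Gaussian in $\mathbb R^p$, with density $\gamma$, and $w_\alpha$ is defined by $\mathbb P(|G|\le w_\alpha)=1-\alpha$. The dot product is bilinear, also on $\mathbb C^p$. Constants $C$ may change from line to line.

## 2. Exact Inference Using Studentized Statistics

### 2.1 Polynomial Hypotheses

Let $Y_1,\dots,Y_n$ be i.i.d. with law $P$ on a known compact set $\mathcal Y\subset\mathbb R^d$, whose points have first coordinate $1$. Let $q:\mathbb R^d\to\mathbb R^p$ be a homogeneous polynomial map of degree $r\ge1$. The null hypothesis is
$$\mathcal P_0=\{P:q(\mu_P)=0\},\qquad \mu_P=\textstyle\int y\,dP.$$
Homogeneity is no restriction, because of the constant coordinate. In the *mean case*, $Y=(1,X)$ with $X$ in a ball of $\mathbb R^p$, and $q(\mu_P)=\mathbb EX$.

An *exact pivot* is a function of the sample and of independent auxiliary randomness that has law $N(0,I_p)$ under every $P\in\mathcal P_0$.

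For a measure $Q$ on $\mathcal Y$, let $m=m(Q)$ be its moments, and put
$$x(y)=Dq(\mu_Q)y,\qquad \Sigma=\textstyle\int xx^\top dQ,\qquad A=\Sigma^{-1/2}.$$
Fix an open set $O$ in the space of moments up to some degree $d_0\ge3$, on which $\Sigma$ is positive definite. A *moment function* is a smooth function of finitely many moments, defined whenever $m\in O$. A law $P\in\mathcal P_0$ is *regular* if $m(P)\in O$.

Taking $Q=P_n$, define
$$s=\sqrt n\,q(\mu_{P_n}),\qquad u=As,\qquad T_n=u+h\,c(u,m).$$
Here $c$ is an even $\mathbb R^p$-valued polynomial in $u$, of degree at most two, whose coefficients are moment functions. We treat two versions.

**Signed version.** Here $c$ is the Cornish–Fisher correction, and we set $\varsigma=1$. To write $c$, let $\partial_y$ denote differentiation in $m$ along the point mass at $y$. For $\tau\in\mathbb C^p$ put $\ell(y)=\tau\cdot Ax(y)$ and $v_\tau=\int y\,\ell(y)\,dQ$, and set
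$$\beta=\int\Big(\tfrac12AD^2q[y,y]+(\partial_yA)x\Big)dQ,\qquad \Gamma(\tau)=\tfrac13\int\ell^3dQ+\tfrac12\tau\cdot AD^2q[v_\tau,v_\tau].$$
Then
$$c(u,m)=-\beta+\tfrac13\big(\nabla\Gamma(u)-\mathbb E\nabla\Gamma(G)\big).\tag{2.1}$$
For a scalar mean, this is the skewness times $(2u^2+1)/6$, the correction made implicitly by the bootstrap-$t$ [9].

**Unsigned version.** Here $c$ is any polynomial of the above form, and $\varsigma$ is an independent fair sign. This version serves two-sided statistics, such as the Wald statistic, that equal $|T_n|^2+O_P(1/n)$.

### 2.2 The Critical Radius

**Definition 2.1.** For a law $Q$ with $\Sigma>0$, let
$$\Psi_Q(\xi)=q\Big(\int y\,e^{-i\xi\cdot Ax(y)}\,dQ\Big)-q(\mu_Q),\qquad \rho(Q)=\inf\{|\xi|:\xi\in\mathbb R^p\setminus\{0\},\ \Psi_Q(\xi)=0\}.$$
We use the conventions $\inf\emptyset=\infty$ and $1/\infty=0$.

For a null law in the mean case, the zeros of $\Psi_P$ are the critical points of the characteristic function of $AX$. The uniform law on $[-1,1]$ therefore has $\rho<\infty$, although it satisfies Cramér's condition.

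**Proposition 2.2.**

1. The function $\rho$ is positive and lower semicontinuous for weak convergence.
2. In the mean case, let $P_0\in\mathcal P_0$ have a density. Among the functions $v\in C^\infty$ with $P_0v=0$, $P_0(vX)=0$ and $\sup|v|<1$, those with $\rho((1+v)P_0)=\infty$ form a dense $G_\delta$ set.

We also fix a noise law. Take an even smooth function $\kappa_0\ge0$, positive exactly on $\{|\xi|<1/2\}$, with $\int\kappa_0^2=1$. Then $\hat\kappa=\kappa_0*\kappa_0$ is the characteristic function of a Schwartz density $\kappa$. It is positive on the open unit ball and zero elsewhere. Let $V$ have density $\kappa$ and be independent of the data.

## 3. Theoretical Distributional Guarantees

### 3.1 Exact Pivots

**Theorem 3.1.** In either version there are randomized statistics $Z_n$, not depending on $P$, with the following properties.

1. For every $n\ge1$ and every $P\in\mathcal P_0$, the law of $Z_n$ is exactly $N(0,I_p)$.
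2. For every regular $P$,
$$\varsigma Z_n=T_n+\frac{V}{\sqrt n\,\rho(P)}+o_P(n^{-1/2}).$$

Thus, if $\rho(P)=\infty$, the usual second-order statistic becomes exactly Gaussian after a change that is negligible at second order. Proposition B.3 gives a form of part 2 that is uniform over samples.

### 3.2 Optimality

**Theorem 3.2.** Consider the signed version and a regular $P$. Assume that $q$ is linear, or that its complex zero set is irreducible and the support of $P$ spans $\mathbb R^d$.

1. Suppose exact pivots satisfy $Z_n=T_n+n^{-1/2}V'+o_P(n^{-1/2})$, with $V'$ independent of the data. Then $\mathbb Ee^{i\xi\cdot V'}=0$ at every nonzero root $\xi$ of $\Psi_P$. In particular, $V'=\lambda V$ is impossible for $0\le\lambda<1/\rho(P)$, and exact pivots with $Z_n=T_n+o_P(n^{-1/2})$ exist if and only if $\rho(P)=\infty$.
2. In the mean case, suppose $X$ has a $C^\infty$ density on $\mathbb R^p$. Then no exact pivots satisfy $Z_n=T_n+O_P(n^{-1/2-\varepsilon})$ with $\varepsilon>0$.
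3. In the mean case with $p=1$, suppose $X$ has a density, and let $\mathbb P(G>z)=\alpha$. Tests $\phi_n$ with rejection probability exactly $\alpha$ throughout $\mathcal P_0$ and
$$\mathbb E_P\big|\phi_n-1\{T_n>z\}\big|=o(n^{-1/2})$$
exist if and only if $\rho(P)=\infty$.

Neither standing assumption can be dropped. Hoeffding [10] showed that if every nontrivial linear combination of the moment constraints is unbounded, then every bounded symmetric unbiased estimator of zero is trivial. Exact tests then have constant power. The next result shows that polynomial hypotheses are also forced.

**Proposition 3.3.** Let $\mathcal Y$ span $\mathbb R^d$, and let $H$ be a subset of the relative interior of its convex hull. Suppose a test with nonconstant power rejects with probability exactly $\alpha$ whenever $\mu_P\in H$. Then a nonzero homogeneous polynomial vanishes on $H$.

### 3.3 Power

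For regular $P$, consider the local alternatives $dP_\delta\propto\exp(h\,\delta\cdot Ax)\,dP$, with $A$ and $x$ evaluated at $P$.

**Theorem 3.4.** Let $Z_n$ be the pivots constructed for Theorem 3.1, and let $\delta$ be uniform on a fixed sphere centered at $0$. Every test $\phi$ with $\mathbb E_P\phi\le\alpha$ satisfies
$$\mathbb E_\delta\big[\mathbb E_{P_\delta}\phi-\mathbb P_{P_\delta}(|Z_n|>w_\alpha)\big]\le C/n,$$
where $C$ does not depend on $n$ or $\phi$.

The competing test may use full knowledge of $P$ and need only be valid at $P$. Student's test loses power of the same order by not knowing a normal variance.

## 4. Specific Applications

### 4.1 M-estimation on Manifolds

Let $\Theta\subset\mathcal M$ be compact. Assume that $L(\cdot,X)$ is $C^4$ near $\Theta$, with covariant derivatives of orders one to four bounded by a known constant.

Choose an orthonormal frame at each $\theta$, measurably. Let $g,H,K$ be the first three derivatives of $L(\cdot,X)$ at $\theta$ in the resulting normal coordinates. Put $Y_\theta=(1,g,H,K)$, and let $q$ select the block $g$. Write $\bar H,\bar K$ for sample means, and let $O$ be the set where $\Sigma$ is positive definite and $\bar H$ is invertible. We use the unsigned version with
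$$c=\tfrac12A\big(\dot\Sigma[e]\,\Sigma^{-1}s-\bar K[e,e]\big),\qquad e=\bar H^{-1}s,\qquad \dot\Sigma[e]=P_n\big(He\,g^\top+g(He)^\top\big),\tag{4.1}$$
where $s=\Sigma^{1/2}u$. Compute $Z_n(\theta)$ from the sample of $Y_\theta$, with the same auxiliary randomness for all $\theta$, and set
$$C_n=\{\theta\in\Theta:|Z_n(\theta)|\le w_\alpha\}.$$

For comparison, let $\hat\theta_n$ solve the score equation, and let $\mathsf R$ be a second-order retraction. The Wald statistic of [11] is
$$W_n(\theta)=n\,\big|\hat\Sigma^{-1/2}\hat H\,\mathsf R_{\hat\theta_n}^{-1}(\theta)\big|^2,$$
where $\hat H$ and $\hat\Sigma$ are the sample Hessian and score covariance at $\hat\theta_n$. Let $I_n(w)$ be the set of $\theta$ in a fixed small ball about $\hat\theta_n$ with $W_n(\theta)\le w^2$.

**Theorem 4.1.**

1. For every $n$, every law of $X$, and every $\theta_0\in\Theta$ with $\mathbb E\nabla L(\theta_0,X)=0$, we have $\mathbb P(\theta_0\in C_n)=1-\alpha$.
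2. Suppose $\theta_0$ is interior to $\Theta$ and is the only such point, and that the expected Hessian and the score covariance at $\theta_0$ are nonsingular. Let $\rho$ be the critical radius of the score at $\theta_0$. Then, with probability tending to one,
$$I_n(w_\alpha-\delta_n)\subset C_n\subset I_n(w_\alpha+\delta_n),\qquad \delta_n=n^{-1/2}\big(|V|/\rho+o_P(1)\big).$$

Consequently the Hausdorff distance between $C_n$ and $I_n(w_\alpha)$ is $O_P(1/n)$, and it is $o_P(1/n)$ if $\rho=\infty$. The same holds for any critical value $w_\alpha+o_P(n^{-1/2})$, such as the bootstrap critical value under the assumptions of [11]. No curvature term appears in (4.1).

**Remark 4.2.** The region covers every stationary point of the risk with probability $1-\alpha$. Exactness forces this. Suppose $\theta$ is the unique nondegenerate minimizer under $P_0$ and is stationary under $P_1$. It remains the minimizer under $(1-t)P_0+tP_1$ for small $t$. The probability of covering $\theta$ is a polynomial in $t$, so it equals $1-\alpha$ at $t=1$ too.

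### 4.2 Further Examples

**Example 4.3 (Barycenters).** Let $\mathcal M$ be compact, and let $\operatorname{Log}_\theta X$ be any measurable choice of a shortest tangent vector from $\theta$ to $X$. The first variation formula gives
$$\limsup_{t\downarrow0}t^{-1}\big(\operatorname{dist}^2(\operatorname{Exp}_\theta tv,X)-\operatorname{dist}^2(\theta,X)\big)\le-2\langle v,\operatorname{Log}_\theta X\rangle.$$
By Fatou's lemma, $\mathbb E\operatorname{Log}_{\theta_0}X=0$ at every Fréchet mean $\theta_0$. Applying Theorem 3.1 to $Y_\theta=(1,\operatorname{Log}_\theta X)$ therefore gives exact coverage of each Fréchet mean of each law. No condition on uniqueness or on the cut locus is needed.

**Example 4.4 (Algebraic functionals).** Let $X$ be bounded, and let $\varphi$ be a bounded function with $F(\varphi(\mu),\mu)=0$ for a polynomial $F$. Variances, correlations, covariance eigenvalues and coordinates of the extrinsic mean on a sphere are of this type.

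Apply the signed version to $Y_t=(1,t,X)$, with $q$ the homogenization of $F$. The set $\{t:z_1\le Z_n(t)\le z_2\}$ covers $t_0=\varphi(\mathbb EX)$ with probability exactly $\mathbb P(z_1\le G\le z_2)$, whatever the nuisance parameters.

Suppose also that $\varphi$ is smooth near $\mathbb EX$ with positive asymptotic variance, and that $\partial_tF<0$ there. Let $t_n$ be the studentized version of $\varphi(\bar X)-t$. Locally $F$ is $\varphi(\mu)-t$ times a positive smooth function. So for $t-t_0=O(h)$ we have $T_n=t_n+h\,\pi(t_n)+O_P(h^2)$, where $\pi$ is a quadratic depending only on the law. At $t_0$ the formal Edgeworth expansion of $T_n$ has no term of order $h$, so $\pi$ is the Cornish–Fisher polynomial of $t_n$. Thus $T_n$ yields the usual second-order correct confidence limits.

## 5. Conclusion and Discussions

For bounded algebraic problems, exact nonparametric coverage is compatible with second-order accuracy, and the critical radius determines the cost.

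The result is an existence theorem for a randomized procedure in fixed dimension. The construction uses high-order U-statistics and is not proposed as a practical algorithm. Its approximation property begins at a sample size that we have not estimated, and below that size the pivot ignores the data. Explicit constants and growing dimension are not treated here.

## Appendix A. Related Literature

Edgeworth-corrected pivots and their relation to the bootstrap are classical [1, 5, 9]. Bootstrap regions on manifolds appear in [6, 11]. Adding a little noise to lattice data is also a known device [12]. All of these methods leave a coverage error.

Finite-sample inference on a mean requires a restriction on the tails [3]. For bounded scalar data, Romano and Wolf [16] gave conservative intervals that are first-order efficient. Later constructions include [2], the betting interval of [14], and Gaffke's interval, proved valid in [17] and efficient in [15].

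The closest structural antecedent is Hoeffding [10], who described the symmetric unbiased estimators of zero under linear moment constraints. They are the case $r=1$ of (B.1) below. Wijsman [18] and Linnik [13] used analogous objects to construct similar tests in exponential families. Zhu and Duchi [19] use leave-one-out sums in pointwise inequalities to certify one-sided $p$-values.

Lemma B.1 adapts the method of non-stationary phase to these sums. Lemma B.2 iterates Stein's equation, an idea found in [4], using the Ornstein–Uhlenbeck solution as in [8].

## Appendix B. Proof of Main Result

### B.1 Null Statistics

Let $\psi$ be the symmetric $r$-linear map with $\psi(\mu,\dots,\mu)=q(\mu)$. For a bounded measurable $\mathbb C^p$-valued function $g$ of $n-r$ observations, define the *null statistic*
$$\mathcal Ag=h^{2r-1}\sum_J\psi(y_J)\cdot g(y_{-J}).\tag{B.1}$$
The sum runs over ordered $r$-tuples $J$ of distinct indices, and $y_{-J}$ omits those observations. By independence, $\mathcal Ag$ has mean zero under every $P\in\mathcal P_0$. Define the seminorm
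$$\|F\|_*=\inf_g\ \sup_{\mathcal Y^n}|F-\mathcal Ag|.$$
Call $F$ *negligible* if $\|F\|_*=O(h^j)$ for every $j$.

Through Section B.4, we fix the following objects.

- An integer $k\ge3$, and $K=6k+1$.
- A compact set $O_k\subset O$, and a smooth $\omega(m)\in[0,1]$ that is $0$ on $O_k$ and $1$ outside a compact subset of $O$. Put $\chi=1-\omega^{2K}$.
- A positive moment function $b$ with $b(m(Q))<\rho(Q)$ for all laws $Q$ with $m(Q)\in\operatorname{supp}\chi$.
- A statistic $\tilde T=u+\sum_{j=1}^Kh^jc_j(u,m)$. Here $c_1=c$, and the other $c_j$ are polynomials in $u$ with moment functions as coefficients. They are chosen in Section B.4.
- A scale $\Lambda=h^{-\varepsilon}$, and a cutoff $\zeta=\zeta_0(s/\Lambda)$. The function $\zeta_0$ is smooth with values in $[0,1]$, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$.

Finitely many powers $\Lambda^C$ occur as losses below. Neither their exponents nor the $c_j$ depend on $\varepsilon$. We take $\varepsilon>0$ so small that $\Lambda$ and all these powers are at most $h^{-1/4}$.

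### B.2 High Frequencies

We evaluate statistics also on subsamples obtained by a bounded number of deletions. In doing so we keep $h$ fixed and replace $P_n$ by $h^2\sum\delta_{y_j}$. Let $\Delta_jF$ be the change in $F$ when $y_j$ is deleted, and let $\Delta^l$ denote any $l$-fold difference in distinct indices. For $l\ge1$,
$$\Delta^lm=O(h^{2l}),\qquad \Delta^ls=O(h^{2l-1}),\qquad \Delta_js=-h\,x(y_j)+O(h^3).$$

Differences obey the usual product and chain rule estimates. To see this, interpolate multilinearly on the cube of deletions, and write $\Delta^l$ as the integral of a mixed derivative. Also, only $O(n^{r-i})$ tuples contain $i$ specified indices, so
$$\Delta^l\Big(h^{2r-1}\sum_JF_J\Big)=O\Big(\sum_{i=0}^lh^{2i-1}\max|\Delta^{l-i}F_J|\Big).\tag{B.2}$$
On the right, the differences are in indices outside $J$.

Call $a$ an *amplitude* if $\Delta^la=O(h^l)$ for all $l\ge0$. Every function of $(s,m)$ with uniformly bounded derivatives is an amplitude.

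**Lemma B.1.** Let $a$ be an amplitude. Then $a\,e^{it\cdot\tilde T}$ is negligible, uniformly in $t$, in either of the following cases.

1. $t=0$, and $|s|\ge\Lambda$ on the support of $a$.
2. On the support of $a$ we have $m\in\operatorname{supp}\chi$, $|s|\le2\Lambda$, $h|t|\le b(m)$ and $|s|+|t|\ge\Lambda$.

The same holds with $u$ in place of $\tilde T$.

*Proof.* Put
$$\vartheta_J=t\cdot\big(\tilde T(y_{-J})-\tilde T(y)\big),\qquad \sigma=h^{2r-1}\sum_J\psi(y_J)e^{i\vartheta_J},$$
with $\vartheta_J=0$ in case 1. We claim that, within any bounded number of insertions and deletions of the support of $a$,
$$|\sigma|\ge(|s|+|t|)/C\ge\Lambda/C,\qquad \Delta^l\sigma=O(h^l|\sigma|),\qquad \Delta^le^{i\vartheta_J}=O(h^l).\tag{B.3}$$
In case 1 we have $\sigma=s+O(h)$, and (B.3) follows from (B.2).

In case 2, $|t|\le C/h$. The product rule gives
$$\Delta_j\tilde T=-hAx(y_j)+O(h^{7/4}),\qquad \Delta^l\tilde T=O(h^{l+3/4})\quad(l\ge2).$$
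Hence $\Delta^le^{i\vartheta_J}=O(|t|h^{l+7/4})$ for $l\ge1$, and (B.2) gives $\Delta^l\sigma=O(h^l(1+|t|h^{3/4}))$ for $l\ge1$.

It remains to bound $|\sigma|$ from below. Replace $\vartheta_J$ by $-h\sum_{j\in J}t\cdot Ax(y_j)$, and restore the tuples with repeated indices. By multilinearity,
$$\sigma=s+h^{-1}\Psi_Q(ht)+O(h+|t|h^{3/4}),$$
where $Q$ is the empirical law of the subsample. Locally uniformly in $Q$,
$$\Psi_Q(\xi)=-i\Sigma^{1/2}\xi+O(|\xi|^2).\tag{B.4}$$
Combining (B.4), the strict inequality $b<\rho$ and weak compactness, we get $|\Psi_Q(ht)|\ge c_0h|t|$ for some $c_0>0$ and all large $n$.

If $c_0|t|\ge6\Lambda$, then $h^{-1}|\Psi_Q(ht)|\ge2|s|$, and the lower bound follows. Otherwise $\sigma=s-i\Sigma^{1/2}t+o(1)$, and it follows by taking real and imaginary parts. This proves (B.3).

Now put $g=a\bar\sigma/|\sigma|^2$, extended by zero off the support of $a$. By (B.3), $\Lambda g$ is an amplitude. Since $\sigma\cdot g=a$,
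$$\mathcal A\big(ge^{it\cdot\tilde T}\big)=(a-a_1)e^{it\cdot\tilde T},\qquad a_1=-h^{2r-1}\sum_Je^{i\vartheta_J}\psi(y_J)\cdot\big(g(y_{-J})-g(y)\big).$$
The $l$-fold differences of each summand are $O(h^{l+1}/\Lambda)$. By (B.2), $\Lambda a_1$ is an amplitude, and it is supported within $r$ insertions of the support of $a$.

So (B.3) still applies, and the step can be repeated. After $j$ steps we obtain $\|ae^{it\cdot\tilde T}\|_*=O(\Lambda^{-j})$. As $j$ is arbitrary, the lemma follows. The statement for $u$ is the case where all $c_j=0$. ∎

### B.3 Low Frequencies

Write $\tau=it$. Polynomials in this section have real moment functions as coefficients.

**Lemma B.2.** There are linear maps $\Pi_j$, from polynomials in $u$ to polynomials in $\tau$, with the following properties.

1. $\Pi_0f=\mathbb Ef(\tau+G,m)$, and $\Pi_11=\tau\cdot\beta-\Gamma(\tau)$.
2. $\Pi_j$ acts on coefficients as a differential operator in $m$ of order at most $j$.
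3. If $f$ does not depend on $u$ and $j\ge1$, then $\Pi_jf$ vanishes at $\tau=0$.
4. If the coefficients of $f$ are supported in $\operatorname{supp}\chi$, then for $N\le K$ and $|t|\le\Lambda$,
$$\Big\|\zeta e^{\tau\cdot u}f-\zeta e^{-|t|^2/2}\sum_{j=0}^Nh^j\Pi_jf\Big\|_*=O(h^{N+1}\Lambda^C).$$

*Proof.* Let $H(s,m)$ be smooth and $\mathbb C^p$-valued. Deleting $J$ changes $s$ by a polynomial in $h$ with leading term $-h\sum_{j\in J}x(y_j)$, and changes $m$ by $O(h^2)$. Expand $H(y_{-J})$ by Taylor's formula. By inclusion–exclusion, $h^{2r}\sum_J$ of a polynomial in $y_J$ is a polynomial in $m$ and $h^2$. Therefore
$$\mathcal AH=s\cdot H-\operatorname{tr}(\Sigma\nabla_sH)+\sum_{l=1}^Nh^lD_lH+O(h^{N+1}).\tag{B.5}$$
The remainder is controlled by derivatives of $H$ of order at most $N+2$. Each $D_l$ is a differential operator with coefficients polynomial in $m$, and its order in $m$ is at most $l$. With $x'=x(y')$ and all integrals against $P_n$,
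$$D_1H=-\tfrac12\!\int\! D^2q[y,y]\cdot H+\tfrac12\!\int\! x\cdot(x\cdot\nabla_s)^2H+\tfrac12\!\iint\! D^2q[y,y']\cdot(x\cdot\nabla_s)(x'\cdot\nabla_s)H-\!\int\! x\cdot\partial_yH.\tag{B.6}$$
For $H=A\,B(As,m)$, the first two terms of (B.5) equal $(u-\nabla_u)\cdot B$.

Let $F=e^{\tau\cdot u}f$. Differentiating $\mathbb EF(\lambda u+\sqrt{1-\lambda^2}\,G)$ in $\lambda$ and integrating over $[0,1]$ gives
$$e^{\tau\cdot u}f-e^{-|t|^2/2}\Pi_0f=(u-\nabla_u)\cdot B,\qquad B=\int_0^1e^{\lambda\tau\cdot u}e^{-(1-\lambda^2)|t|^2/2}g_\lambda\,d\lambda,$$
where
$$g_\lambda=\mathbb E\big[((\tau+\nabla)f)\big(\lambda u+(1-\lambda^2)\tau+\sqrt{1-\lambda^2}\,G\big)\big]$$
is a polynomial in $(u,\tau,\lambda)$. Define polynomials $f_l$ by $D_l(Ae^{\lambda\tau\cdot u}g_\lambda)=e^{\lambda\tau\cdot u}f_l$.

Apply (B.5) to $H=\zeta AB$, whose relevant derivatives are $O(\Lambda^C)$. The terms in which $\zeta$ is differentiated are supported in $\Lambda\le|s|\le2\Lambda$. They are negligible by Lemma B.1, applied at frequency $\lambda t$. Hence, up to $O(h^{N+1}\Lambda^C)$ in $\|\cdot\|_*$,
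$$\zeta e^{\tau\cdot u}f=\zeta e^{-|t|^2/2}\Pi_0f-\sum_{l=1}^Nh^l\int_0^1e^{-(1-\lambda^2)|t|^2/2}\,\zeta e^{\lambda\tau\cdot u}f_l\,d\lambda.$$
This proves part 4 for $N=0$. For larger $N$, apply the case $N-l$ to $f_l$ at frequency $\lambda t$, treating the powers of $\tau$ and $\lambda$ in $f_l$ as scalars. The Gaussian factors multiply to $e^{-|t|^2/2}$. So part 4 follows by induction, with
$$\Pi_jf=-\sum_{l=1}^j\int_0^1(\Pi_{j-l}f_l)(\lambda\tau)\,d\lambda .$$
This recursion gives part 2. It also gives part 3, because $g_\lambda=\tau f$ when $f$ does not depend on $u$.

For $f=1$ we have $g_\lambda=\tau$. Differentiating $A\Sigma A=I$ gives
$$\tau\cdot(\partial_yA)\Sigma^{1/2}\tau=-\tfrac12\ell(y)^2-\tau\cdot AD^2q[y,v_\tau].$$
Then (B.6) yields
$$(\Pi_0f_1)(\lambda\tau)=-\tau\cdot\beta+\lambda^2\Big(\int\ell^3+\tfrac32\tau\cdot AD^2q[v_\tau,v_\tau]\Big).$$
Integrating in $\lambda$ proves part 1. ∎

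### B.4 Construction of the Pivot

Put $\eta=n^{-k}$ and $R=(4k\log n)^{1/2}$. Let $U$ be an independent uniform variable on $(0,1)$.

**Proposition B.3.** For all sufficiently large $n$ there is an exact pivot $Z$ such that, on the event $\{U\le1-\eta,\ |V|\le n^{1/8}\}$, the following hold simultaneously for all samples.

1. If $m\in O_k$ and $|u|\le R/2$, then $|\varsigma Z-T_n-hV/b(m)|\le h^{3/2}$.
2. If $m\in O_k$ and $|u|>R/2$, or if $|s|\ge n^{1/4}$, then $|Z|>R/4$.

*Proof.* **Step 1: choice of the corrections.** For $|t|\le\Lambda$, Taylor expansion gives
$$\zeta\chi\,e^{\tau\cdot\tilde T}\hat\kappa(ht/b)=\zeta e^{\tau\cdot u}\chi\sum_{j=0}^Kh^j\pi_j(u,\tau,m)+O(h^{K+1}\Lambda^C).$$
The $\pi_j$ are real polynomials in $(u,\tau)$, with $\pi_0=1$ and $\pi_1=\tau\cdot c_1$. For $j\ge1$, $\pi_j$ vanishes at $\tau=0$, and $\pi_j-\tau\cdot c_j$ depends only on $b,c_1,\dots,c_{j-1}$.

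For a moment function $a$, put $E_j(a)=\sum_{i+l=j}\Pi_l(a\pi_i)$. For $j\ge1$, this polynomial vanishes at $\tau=0$. Moreover, $E_j(1)$ equals $\tau\cdot\Pi_0c_j$ plus a polynomial determined at earlier stages.

The map $\Pi_0$ sends Hermite polynomials to monomials, so it is onto. We can therefore choose $c_2,\dots,c_K$ successively so that $E_j(1)=0$ for $2\le j\le K$. In the signed version, (2.1) gives $E_1(1)=0$ as well. In the unsigned version, $E_1(1)$ is odd in $\tau$.

**Step 2: Fourier inversion.** Let $Z'=\varsigma(\tilde T+hV/b)$. Let $F_z$ be $\zeta\chi$ times the conditional density of $Z'$ at $z$, given the sample. In the signed version,
$$F_z=(2\pi)^{-p}\int e^{-it\cdot z}\,\zeta\chi\,e^{it\cdot\tilde T}\hat\kappa(ht/b)\,dt.$$
In the unsigned version, $F_z$ is the even part in $z$ of this expression.

The range $|t|>\Lambda$ contributes a negligible term, by Lemma B.1 and because the integrand vanishes for $|t|>C/h$. On $|t|\le\Lambda$ we use Step 1 and Lemma B.2. Uniformly in $z$, this gives
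$$\big\|F_z-\zeta\gamma(z)\big(\chi+\Xi(z,m)\big)\big\|_*=O(h^K).$$
Here $\Xi$ is a real polynomial in $z$, and $\gamma\Xi$ has Fourier transform $e^{-|t|^2/2}\sum_{j=1}^Kh^jE_j(\chi)$, or its even part in the unsigned version. In particular, $\int\gamma\Xi\,dz=0$.

By Step 1, no term of $\Xi$ contains $\chi$ undifferentiated. A term of order $h^j$ contains a derivative of $\chi$ of order between $1$ and $j$, so its coefficient is $O(h^j\omega^{2K-j})$. Considering $\omega\ge h^{1/2}$ and $\omega<h^{1/2}$ separately, we get
$$|\Xi(z,m)|\le C(1+|z|)^C\big(h^{1/2}(1-\chi)+h^K\big).\tag{B.7}$$

By case 1 of Lemma B.1, $1-\zeta$ is negligible. Hence there are real null statistics $N_z$ such that, uniformly over samples and $|z|\le R$,
$$N_z=F_z+\zeta\gamma(z)(1-\chi-\Xi)-\gamma(z)+O(h^K).$$
For fixed $n$, the main terms are continuous in $z$ in the supremum norm. So $N_z$ may be taken piecewise constant in $z$, and hence jointly measurable.

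**Step 3: positivity and total mass.** For $|z|\le R$, put
$$\nu_z=\gamma(z)+(1-\eta)(N_z-F_z)=\eta\gamma(z)+(1-\eta)\zeta\gamma(z)(1-\chi-\Xi)+O(h^K).$$
By (B.7), $1-\chi-\Xi\ge-CR^Ch^K$ for large $n$. Also $\eta\gamma(z)\ge n^{-3k}/C$, while $h^K=n^{-3k-1/2}$. So $\nu_z\ge0$ for all samples when $n$ is large.

Let $\gamma_R=\mathbb P(|G|>R)$, so that $\gamma_R\ge n^{-2k}/(CR)$. Using $\int\gamma\Xi=0$ and (B.7),
$$\int_{|z|\le R}\gamma\,(1-\chi-\Xi)\le(1-\chi)(1-\gamma_R)+CR^C\gamma_R\big(h^{1/2}(1-\chi)+h^K\big)\le1-\chi+Ch^K.$$
Since $\eta\gamma_R$ dominates $h^KR^p$, for large $n$ we obtain
$$M:=\int_{|z|\le R}\nu_z\,dz\le\eta+(1-\eta)\zeta(1-\chi)\le1-(1-\eta)\zeta\chi.\tag{B.8}$$

**Step 4: sampling.** Define $Z$ by the following rules. By (B.8), the first two are disjoint.

- If $U\le(1-\eta)\zeta\chi$ and $|Z'|\le R$, set $Z=Z'$.
- If $U>1-M$, draw $Z$ from the density $\nu_z/M$ on $\{|z|\le R\}$.
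- Otherwise, draw $Z$ from $\gamma$ conditioned on $\{|z|>R\}$.

On $\{|z|\le R\}$, the conditional density of $Z$ given the sample is
$$(1-\eta)F_z+\nu_z=\gamma(z)+(1-\eta)N_z.$$
Its expectation is $\gamma(z)$ under every $P\in\mathcal P_0$. The remaining probability is therefore $\gamma_R$, and it is spread proportionally to $\gamma$. So $Z$ is an exact pivot.

Finally, if $\chi=1$ or $\zeta=0$, then $M\le\eta$, and the second rule is not used on the stated event. Under the conditions of part 1 we have $\chi=\zeta=1$ and $|Z'|\le R$. Hence $Z=Z'$, and $|\tilde T-T_n|\le h^{3/2}$.

For part 2, $|s|\ge n^{1/4}$ implies $\zeta=0$, and so $|Z|>R$. If instead $m\in O_k$ and $|u|>R/2$, then either $|Z|>R$, or $\zeta>0$ and $|Z|=|Z'|\ge|u|-1$. ∎

### B.5 Proof of Theorem 3.1

Let the compact sets $O_k$ increase, with interiors covering $O$. Metrize weak convergence by $d(Q,Q')=\sum_i2^{-i}|Qv_i-Q'v_i|$, for suitable continuous functions with $|v_i|\le1$. On laws with moments in $O$, put
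$$\rho_k(Q)=\inf_{Q'}\big\{\min(\rho(Q'),k)+k\,d(Q,Q')\big\}.$$
By Proposition 2.2(1), the functions $\rho_k$ are positive and $k$-Lipschitz, and they increase to $\rho$.

By the Stone–Weierstrass theorem, some polynomial $b_k$ in the moments satisfies
$$(1-2/k)\rho_k\le b_k\le(1-1/k)\rho_k$$
on the compact set $\{Q:m(Q)\in\operatorname{supp}\chi\}$. Composing it with a smooth function makes it positive everywhere without changing these values.

Choose $k_n\to\infty$ with $k_n\le\log n$, so slowly that Proposition B.3 applies with $k=k_n$ and $b=b_{k_n}$ for all but finitely many $n$. Let $Z_n$ be the resulting pivot. For the remaining $n$, let $Z_n$ be an independent Gaussian vector. This proves part 1.

If $Q_n\to Q$ weakly and $m(Q)\in O$, then monotonicity of $\rho_k$ in $k$ gives
$$\liminf_nb_{k_n}(m(Q_n))\ge\rho(Q).\tag{B.9}$$
For regular $P$ we also have, with probability tending to one,
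$$b_{k_n}(m(P_n))\le\rho(P)+k_nd(P_n,P)=\rho(P)+o_P(1).$$
So $1/b_{k_n}(m(P_n))\to1/\rho(P)$ in probability. Since $u=O_P(1)$, part 2 follows from Proposition B.3(1). ∎

We record a consequence for later use. Fix a regular $P$ and a number $0<b_0<\rho(P)$. We have $R^2/\log n\to\infty$, and $V$ has all moments. So Hoeffding's inequality, (B.9) and Proposition B.3 give
$$|\varsigma Z_n-T_n|\le h|V|/b_0+h^{3/2}\quad\text{with probability }1-O(n^{-j})\text{ for every }j.\tag{B.10}$$

## Appendix C. Proofs of the Converse Results

**Lemma C.1.** Under the assumptions of Theorem 3.2, let $Z$ be an exact pivot. For almost every $z$,
$$\mathbb E_P\Big[\prod_{j=1}^nv(Y_j)\ \Big|\ Z=z\Big]=(Pv)^n$$
holds simultaneously for all continuous $v:\mathcal Y\to\mathbb C$ with $q(P(vY))=0$. Likewise, $\mathbb E_P[\phi\prod_jv(Y_j)]=\alpha(Pv)^n$ for any test $\phi$ with rejection probability $\alpha$ throughout $\mathcal P_0$.

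*Proof.* Let $\mathcal W$ be the real span of $\operatorname{Re}v$, $\operatorname{Im}v$ and the coordinate functions. If $w\in\mathcal W$ is near $1$ and $q(P(wY))=0$, then $wP/Pw\in\mathcal P_0$. Hence
$$\mathbb E_P\Big[\phi\prod_jw(Y_j)\Big]=\alpha(Pw)^n.$$
Both sides are polynomials in $w$.

The complex variety $\{w:q(P(wY))=0\}$ is irreducible. Indeed, it is either a linear space or the preimage of an irreducible variety under a linear surjection. Since $\Sigma>0$, its defining equations have rank $p$ at $w=1$. So its real points near $1$ are Zariski dense in it, and the identity holds at $w=v$.

Taking $\phi=1\{Z\in B\}$ for Borel sets $B$ gives the conditional identity for each fixed $v$. Separability in the supremum norm gives it for all $v$ simultaneously. ∎

**Proof of Theorem 3.2.** Evaluate $A$ and $x$ at $P$, and put $u_0=h\sum_jAx(Y_j)$.

*Part 1.* Let $\xi\ne0$ be a root of $\Psi_P$, and apply Lemma C.1 with $v=e^{-i\xi\cdot Ax}$. This gives
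$$\mathbb E\exp\big(i\xi\cdot(Z_n-u_0)/h\big)=(Pv)^ne^{-n|\xi|^2/2}\to0.$$
By the delta method, $(T_n-u_0)/h$ converges in law to a polynomial $S$ of degree at most two in a Gaussian vector. Thus $\mathbb Ee^{i\xi\cdot S}\,\mathbb Ee^{i\xi\cdot V'}=0$. Diagonalizing the quadratic form shows that the first factor is nonzero, so the second vanishes.

If $\rho(P)<\infty$, then by (B.4) there is a root with $|\xi|=\rho(P)$. At this root, $\hat\kappa(\lambda\xi)>0$ for $0\le\lambda<1/\rho(P)$. Together with Theorem 3.1, this proves the remaining claims.

*Part 2.* Suppose such pivots exist. We may assume $\varepsilon\le1/2$. Linearizing the square root of the sample second moment matrix gives
$$\sum_jX_j=g_n(Z_n)+h\sum_jB(X_j)Z_n+O_P(n^{-\varepsilon}),$$
where $g_n$ is deterministic and $B$ is a fixed matrix-valued quadratic polynomial. Take $|\xi|=n^{\varepsilon/2}$ and $v_z(X)=\exp(i\xi\cdot(X-hB(X)z))$. Then
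$$\mathbb E\Big[e^{-i\xi\cdot g_n(Z_n)}\prod_jv_{Z_n}(X_j)\Big]\to1.\tag{C.1}$$

For $|z|\le\log n$, repeated integration by parts against the smooth density shows that $Pv_z$ and $P(Xv_z)$ are $O(n^{-3})$. The function $v_z-X\cdot\Sigma^{-1}P(Xv_z)$ satisfies the condition of Lemma C.1, and substituting it for $v_z$ changes the product by $O(n^{-2})$. So the left side of (C.1) tends to $0$, a contradiction.

*Part 3.* Rescale so that $\operatorname{Var}X=1$. The third convolution power of the law of $(X,X^2,X^3)$ is absolutely continuous, because the relevant Jacobian is a multiple of a Vandermonde determinant. Hence the centered and normalized sum $(s,w_1,w_2)$ of these vectors has a one-term Edgeworth expansion with total variation error $o(h)$ [7, Theorem 19.5]. Also $\sup_t|\mathbb P(T_n\le t)-\mathbb P(G\le t)|=o(h)$ [5].

Suppose $\rho(P)=\infty$. By (B.10), the test $1\{Z_n>z\}$ disagrees with $1\{T_n>z\}$ with probability at most $Ch/b_0+o(h)$. As $b_0$ is arbitrary, this is $o(h)$.

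Suppose instead that $\Psi_P(\xi)=0$ with $\xi\ne0$. By Lemma C.1, $\mathbb E[\phi_ne^{-i\xi s/h}]$ is exponentially small. Up to probability $o(h)$, the event $\{T_n>z\}$ equals $\{s>z+h\,l(w)\}$, where $l(w)=zw_1/2-c(z,m(P))$.

Let $\gamma_3$ be the limiting Gaussian density of $(s,w)$. Integration by parts in $s$ gives
$$\big|\mathbb E\big[1\{T_n>z\}e^{-i\xi s/h}\big]\big|=\frac h{|\xi|}\Big|\int e^{-i\xi l(w)}\gamma_3(z,w)\,dw\Big|+o(h).$$
The integral is a Gaussian Fourier transform, so it is nonzero. Therefore $\mathbb E|\phi_n-1\{T_n>z\}|\ge h/C$ for large $n$. ∎

**Proof of Proposition 3.3.** We may take the test $\phi$ to be symmetric. For finitely supported signed measures $w$, put $p(w)=\int(\phi-\alpha)\,dw^{\otimes n}$. Since the power is nonconstant, polarization gives a finitely supported probability measure $w_1$ with $p(w_1)\ne0$.

Choose a linear map $\mu\mapsto w_\mu$, into signed measures on a fixed finite set, such that $\int y\,dw_\mu=\mu$ and $w_1$ is in its range. Then $\mu\mapsto p(w_\mu)$ is a nonzero homogeneous polynomial.

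Given $\mu\in H$, enlarge the finite set so that it carries strictly positive weights with mean $\mu$. Then $p$ vanishes on an open subset of the affine space of weights with mean $\mu$, and hence on all of it. So $p(w_\mu)=0$. ∎

## Appendix D. Remaining Proofs

**Proof of Proposition 2.2.** Part 1 follows from (B.4) and the joint continuity of $\Psi_Q(\xi)$.

For part 2, fix $\xi\ne0$. Consider the real-linear map $v\mapsto P_0(vXe^{-i\xi\cdot X})$, defined on smooth $v$ orthogonal to affine functions. This map is onto $\mathbb C^p$. Otherwise $\operatorname{Re}(a\cdot Xe^{-i\xi\cdot X})$, for some $a\ne0$, would be affine on a set of positive measure, and hence everywhere. That is impossible.

So some $2p$-dimensional space of such $v$ is mapped isomorphically onto $\mathbb C^p$, for all frequencies in a small closed ball around $\xi$. Given $v_0$, consider the perturbations in this space for which the characteristic function has a critical point in that ball. They form a smooth image of a $p$-dimensional set, which has measure zero.

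Having no critical point in the ball is therefore a dense condition, and it is open by compactness. Countably many such balls cover $\mathbb R^p\setminus\{0\}$, and Baire's theorem finishes the proof. ∎

**Proof of Theorem 3.4.** Let $u_0$ be as in Appendix C. The likelihood ratio of the mixture alternative is $\mathcal L=(1+O(h))\,l(|u_0|)$, where
$$l(|v|)=\mathbb E_\delta\, e^{\delta\cdot v-|\delta|^2/2}.$$
The function $l$ has positive derivative on $(0,\infty)$, and $\mathbb E_P\mathcal L^2=O(1)$.

Put $a=l(w_\alpha)$ and $\phi_n=1\{|Z_n|>w_\alpha\}$. Since $\mathbb E_P\phi\le\alpha=\mathbb E_P\phi_n$, the loss of power is at most
$$\mathbb E_P(\mathcal L-a)(\phi-\phi_n).$$
The integrand is positive only if $\phi_n\ne1\{\mathcal L>a\}$.

Let $M=\sqrt n\,|m(P_n)-m(P)|$, using the finitely many moments involved in $T_n$, and let $B=1+M^2+|V|$. By (B.10), outside an event of probability $O(n^{-2})$ we have $hB\le1$ and $\big||Z_n|-|u_0|\big|\le ChB$. The exceptional event contributes $O(1/n)$, by the Cauchy–Schwarz inequality.

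Off that event, a positive integrand forces $\big||u_0|-w_\alpha\big|\le ChB$, and hence $|\mathcal L-a|\le ChB$. The loss is therefore at most
$$O(1/n)+Ch\sum_{j\ge1}j\,\mathbb P\big(B\ge j,\ \big||u_0|-w_\alpha\big|\le Chj\big).$$

Split the sample into halves, so that $M\le M_1+M_2$ with each $M_i$ sub-Gaussian. If $B\ge j\ge2$, then one of $|V|,M_1^2,M_2^2$ exceeds $j/C$. Each of these three events has probability $O(j^{-4})$ and is independent of one of the halves.

Condition on everything except that half. The multivariate Berry–Esseen theorem gives error $O(h)$ uniformly over convex sets [8]. So the shell $\{\big||u_0|-w_\alpha\big|\le Chj\}$ has conditional probability at most $Chj$. The same bound covers $j=1$. The loss is thus at most $O(1/n)+Ch^2\sum_jj^{-2}=O(1/n)$. ∎

**Proof of Theorem 4.1.** Part 1 is Theorem 3.1(1) applied to $Y_{\theta_0}$.

For part 2, all $Y_\theta$ take values in one compact set, so Proposition B.3 applies to all $\theta$ simultaneously. The statements below hold with probability tending to one.

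The scores are bounded and Lipschitz in $\theta$, so the sample gradient is within $O_P(h)$ of its expectation, uniformly on $\Theta$. That expectation has norm at least $\operatorname{dist}(\theta,\theta_0)/C$. Hence $|s|\ge n^{1/4}$ outside a ball of radius $Cn^{-1/4}$ about $\theta_0$. Such points belong to neither $C_n$ nor $I_n(w_\alpha+1)$.

Inside this ball, the empirical laws of $Y_\theta$ converge uniformly to the law of $Y_{\theta_0}$, up to rotation of the frame. Both $\rho$ and $O$ are invariant under such rotations. So $m\in O_{k_n}$, and (B.9) gives $1/b_{k_n}\le1/\rho+o_P(1)$ uniformly. The sample Hessian is uniformly invertible on the ball, so
$$|u|\asymp\sqrt n\operatorname{dist}(\theta,\hat\theta_n)\asymp W_n(\theta)^{1/2}.$$
Points with $|u|>R/2$ again belong to neither region.

For the remaining points, use normal coordinates at $\theta$, and let $v=\operatorname{Log}_\theta\hat\theta_n$. The score equation gives
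$$hs+\bar Hv+\tfrac12\bar K[v,v]=O(|v|^3),\qquad v=-he+O(|v|^2).$$
Radial geodesics are straight lines in these coordinates, and a second-order retraction agrees with the exponential map up to cubic error. So the tangent vector $\mathsf R_{\hat\theta_n}^{-1}(\theta)$ has components $-v+O(|v|^3)$.

At the critical point $\hat\theta_n$, the Riemannian Hessian equals the coordinate Hessian. The components of $\hat H$ and $\hat\Sigma$ are therefore
$$\bar H+\bar K[v]+O(|v|^2)\qquad\text{and}\qquad\Sigma+\dot\Sigma[v]+O(|v|^2).$$
The statistic $W_n$ is a contraction of tensors, so it can be computed in these components. With $c$ as in (4.1), this gives
$$W_n(\theta)=|u|^2+2h\,u\cdot c+O(h^2|u|^4)=|T_n|^2+O(h^2|u|^4).$$
Since $|u|\le R/2\le\log n$, Proposition B.3(1) now yields, uniformly,
$$\big||Z_n(\theta)|-W_n(\theta)^{1/2}\big|\le h\big(|V|/\rho+o_P(1)\big).$$
Both inclusions follow. ∎
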